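\documentclass[twocolumn]{jpsj3}
\usepackage{txfonts}

\title{
  Non-Universal Correction Term of Lattice Bose Gases
  in Dilute Region: A Three-Body Calculation
}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}

\begin{document}
\maketitle

In two papers of 2022\cite{MasakiKato,Reply}, Masaki-Kato, Motoyama and Kawashima fitted Monte Carlo energies of hard-core bosons on the simple cubic lattice to the formula
\begin{eqnarray}
 \frac{E}{N} &=& \frac{2\pi\hbar^2}{ma^2}\,\tilde n
 \Big[1+\frac{128}{15\sqrt\pi}\sqrt{\tilde n} \nonumber\\
 && +\,8w\,\tilde n\log\tilde n+c_3\tilde n+o(\tilde n)\Big],
\label{LHY}
\end{eqnarray}
where $a$ is the $s$-wave scattering length, $\tilde n\equiv na^3$ and $w\equiv4\pi/3-\sqrt3$. With the exact value $a=0.31487023\ldots$ in lattice units\cite{Castin,Rancon}, they obtained $c_3=119.3\,(7)$, which to our knowledge is still the best available estimate. Ran\c{c}on\cite{Rancon} evaluated the small part of $c_3$ contained in first-order spin-wave theory and left a full calculation as an open problem. In continuous space, Wu\cite{Wu} related $c_3$ to the energy of three bosons in a box, Braaten and Nieto\cite{BN} expressed it through a three-body coupling, and Tan\cite{Tan} computed it for hard spheres. We build on these three works, which assume Galilean invariance and do not apply to the lattice as they stand.

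Here we derive a formula for $c_3$ of the Bose-Hubbard model with any repulsion $0<U\le\infty$, and enclose it between variational bounds. For hard-core bosons the result is $161.9\,(3)$. We also give evidence that $119.3$ is an effective finite-density coefficient. Like Eq.~(\ref{LHY}) itself, our reduction to the three-body problem rests on low-energy power counting. (On the lattice, we know of a mathematical proof only for the leading term\cite{MNW}.) No simulation is used; the integrals are evaluated by hand with the quadrature described in the Appendix.

We set the hopping constant and the lattice constant to unity, so that $\hbar^2/m=2$ and $\epsilon_p=\sum_i2(1-\cos p_i)$. We write $k\equiv\sqrt{\epsilon_p}$ and $u\equiv1/\epsilon_p$, and denote the Brillouin-zone average by $\langle\cdots\rangle$ or $\int_q$. The scattering length and the effective range $r_s$ are given by
\begin{eqnarray}
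 &&\frac1g\equiv\frac1{8\pi a}=\frac1U+\frac{\langle u\rangle}{2},\\
 &&\langle u^2\rangle_{k>\lambda}=\frac1{2\pi^2\lambda}-\frac{r_s}{8\pi}+o(1),
\end{eqnarray}
with $\langle u\rangle=0.25273101$ and $r_s=-0.305718$\cite{WC}.

Three bosons at zero energy are described by the lattice version of the Skorniakov--Ter-Martirosian operator\cite{STM},
\begin{equation}
 (Kf)(p)=\frac{f(p)}U+\int_q\frac{f(p)+f(q)+f(-p-q)}{\Sigma},
\label{K}
\end{equation}
where $\Sigma\equiv\epsilon_p+\epsilon_q+\epsilon_{p+q}$. Symmetrizing in the three momenta and using $\Sigma\le27$, we find
\begin{eqnarray}
 \langle fKf\rangle&\ge&\frac13\int_p\int_q
 \frac{[f(p)+f(q)+f(-p-q)]^2}{\Sigma}\nonumber\\
 &\ge&\frac{\langle f^2\rangle+2\langle f\rangle^2}{27}.
\label{gap}
\end{eqnarray}
Hence $0<K^{-1}\le27$, even at $U=\infty$. We need three functions of $p$,
\begin{equation}
 \Pi=\int_q\frac1\Sigma,\quad
 X=\int_q\frac{2}{\epsilon_q\Sigma},\quad
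 Y=\int_q\frac{2}{\sqrt{\epsilon_q}\,\Sigma},
\end{equation}
and the $U$-independent combination
\begin{equation}
 W\equiv(K-1/g)\,u=\frac{\Pi-\langle u\rangle/2}{\epsilon}+X .
\end{equation}
At small $k$ we have $\Pi-\langle u\rangle/2\simeq-\sqrt3k/(16\pi)$. The continuum integral
\begin{equation}
 \int\!\frac{d^3q}{(2\pi)^3}\frac{q^{\sigma-2}}{p^2+q^2+p\cdot q}
 =\frac{p^{\sigma-1}\sin(\pi\sigma/6)}{2\pi\sigma\cos(\pi\sigma/2)},
\label{Mellin}
\end{equation}
valid for $|\sigma|<1$, gives $X\simeq1/(12k)$. Thus $W=v/k+O(1)$ with $v\equiv w/(16\pi)$, and the two constants
\begin{eqnarray}
 S&\equiv&\lim_{\lambda\to0}
 \Big[\langle uW\rangle_{k>\lambda}+\frac{v}{2\pi^2}\log\lambda\Big],\\
 R&\equiv&\langle WK^{-1}W\rangle
\end{eqnarray}
are finite. We now show in three steps that
\begin{equation}
 c_3=C-16w\log a-\frac{4\pi r_s}{a}+(8\pi)^3(R-S),
\label{main}
\end{equation}
where $C=141.576$ is universal.

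The first step relates $c_3$ to the ground-state energies $E_2$ and $E_3$ of two and three bosons in a periodic box of side $L$. Consider the effective field theory\cite{BN,BHH}, with power divergences subtracted and higher time derivatives removed by field redefinitions. Its interactions without derivatives are $g|\psi|^4/2+g_3|\psi|^6/6+\cdots$, where we renormalize $g_3$ at the momentum $1/a$. The leading derivative terms allowed by cubic symmetry are quartic terms in the dispersion, and two-body vertices quadratic in the relative or the total momentum.

All derivative terms vanish for a uniform field. They therefore act only inside loops, where they cost two extra powers of momentum. In the gas, the first loop contributes $O(n^{5/2})$ to the energy density, so they enter at $O(n^{7/2})$, beyond $c_3$. In the box, processes involving only two particles cancel in $E_3-3E_2$. The first remaining loop is $O(L^{-5})$, so they enter this difference at $O(L^{-7})$.

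Consequently, with or without Galilean invariance, $c_3$ and the expansion of $E_3-3E_2$ through $L^{-6}$ depend only on $a$ and $g_3$. At these orders $g_3$ appears only at tree level, where it adds $g_3n^3/6$ to the energy density and $g_3/L^6$ to $E_3$. Therefore
\begin{eqnarray}
 c_3&=&g_3/(24\pi a^4)+\kappa,\label{eft1}\\
 L^6(E_3-3E_2)&=&g_3-384\pi wa^4\log(L/a)\nonumber\\
 &&+\,\kappa a^3L+\kappa a^4+o(1),\label{eft2}
\end{eqnarray}
where the logarithm is that of Wu\cite{Wu,Tan}. Here and below, each $\kappa$ stands for a pure number that is the same for all models and may differ from term to term.

The second step computes $E_3-3E_2$ on the lattice. For an on-site interaction, the wave function at zero total momentum is $-\sum_if(p_i)/(\Sigma-E)$. Here $f(p)/U$ is the amplitude for two bosons to share a site while the third has momentum $p$. Self-consistency requires that $f$ be annihilated by the operator (\ref{K}), with $\int_q$ replaced by $L^{-3}\sum_q$ and $\Sigma$ by $\Sigma-E$. Let $K_L$ be the restriction of that operator to nonzero momenta. It obeys the bound (\ref{gap}) for large $L$, because $E=O(L^{-3})$ lies below every nonzero $\Sigma$. We define
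\[
 \langle\cdots\rangle_L=\frac1{L^3}\sum_{p\ne0}\cdots,\qquad
 u_E=\frac1{\epsilon-E/2},
\]
and $\Theta_L(E)=1/U+\langle u_E\rangle_L/2$. The equations for $p=0$ and $p\ne0$ are
\begin{eqnarray*}
 &&[\Theta_L(E)-3/(L^3E)]f(0)+\langle u_Ef\rangle_L=0,\\
 &&K_Lf+L^{-3}u_Ef(0)=0,
\end{eqnarray*}
while two bosons obey $\Theta_L(E_2)=1/(L^3E_2)$. Eliminating $f$ gives the exact relation
\begin{eqnarray}
 \frac{E_3-3E_2}{E_2E_3}&=&\langle u_{E_3}K_L^{-1}u_{E_3}\rangle_L\nonumber\\
 &&-\,L^3[\Theta_L(E_3)-\Theta_L(E_2)].
\label{exact}
\end{eqnarray}

In the first term we put $V\equiv K_L-1/g$ and use the identity $K_L^{-1}=g-g^2V+g^2VK_L^{-1}V$. The three resulting sums are, in the infrared, linearly divergent, logarithmically divergent and convergent:
\begin{eqnarray*}
 &&\langle u_E^2\rangle_L=\kappa L+\kappa L^3E-\frac{r_s}{8\pi}+o(1),\\
 &&\langle u_EVu_E\rangle_L=\frac{v}{2\pi^2}\log L+\kappa+S+o(1),\\
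 &&\langle (Vu_E)K_L^{-1}Vu_E\rangle_L=R+o(1).
\end{eqnarray*}
The terms with $\kappa$ come from momenta of order $1/L$. There $\epsilon_p$ equals $p^2$ up to a relative error $O(L^{-2})$, which is why these terms are model independent. The same equations give $L^3E_2=g(1+\kappa a/L)$ and $L^3E_3=3g(1+\kappa a/L)$, up to $O(L^{-2})$. The subtracted term in Eq.~(\ref{exact}) is then
\[
 \frac{L^3}{4}(E_3-E_2)\langle u_{E_2}u_{E_3}\rangle_L
 =\kappa aL+\kappa a^2-\frac{ar_s}2+o(1).
\]
Collecting terms reproduces the form (\ref{eft2}), including the coefficient of the logarithm. Equation (\ref{eft1}) becomes
\begin{equation}
 c_3=C+\frac{8\pi F}{a^2}+\frac{4\pi r_s}{a}-16w\log a,
\label{general}
\end{equation}
where $C$ is universal and $F=-ar_s+g^2(R-S)$. This is Eq.~(\ref{main}). In terms of $\chi\equiv gu-gK^{-1}W$, which solves $K\chi=u$, the constant $F$ is the finite part in
\begin{equation}
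 \langle u\chi\rangle_{k>\lambda}
 =\frac{g}{2\pi^2\lambda}+\frac{2wa^2}{\pi}\log\lambda+F+o(1).
\label{F}
\end{equation}

The third step fixes $C$ by means of a model to which Tan's results apply. Take a short-range repulsive separable potential in continuous space, with an isotropic form factor $1+O(q^4)$. Its three-body equations have the same structure, with form factors inserted in $K$, $u$ and $\Theta_L$. These do not affect the numbers $\kappa$. Hence Eq.~(\ref{general}) holds, with $F$ defined by Eq.~(\ref{F}) and $r_s$ the effective range of that potential.

For this model, $K\chi=u$ reads at small $p$
\[
 \frac1g\Big[1-\frac{\sqrt3}2ap+\frac38ar_sp^2+O(p^3)\Big]\chi(p)=u(p)-Z(p),
\]
where $Z$ is the exchange integral of $\chi$. We split $Z$ at $q=\lambda\gg p$. The part $q>\lambda$ is Eq.~(\ref{F}). In the part $q<\lambda$ we insert $\chi\simeq g/q^2-g^2v/q$ and use Eq.~(\ref{Mellin}) at $\sigma=0$ and $\sigma\to1$. This gives
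\[
 Z=\frac{g}{12p}+F+\frac{2wa^2}{\pi}
 \Big(\log p-1+\frac{\pi}{2\sqrt3}\Big)+o(1).
\]
The zero-energy scattering state has $f=g(2\pi)^3\delta(p)-g\chi$. Its logarithmic and constant terms are therefore
\[
 g^2\Big[F+\frac38ar_s+\frac{2wa^2}{\pi}(\log p+\gamma)\Big],
 \quad \gamma\equiv\frac{7\pi}{8\sqrt3}-1 .
\]
Tan's hypervolume $D$ is defined by writing these terms as $128\pi wa^4\log(pa)+2D/3$, which is Eq.~(3) of his paper\cite{Tan} in our units. Equation (\ref{general}) thus turns into
\begin{equation}
 c_3=\frac{D}{12\pi a^4}+\frac{\pi r_s}{a}+C-16w\gamma .
\end{equation}
This has the form of Tan's formula for the energy, in which the constant is $118.4989$. That number can be recovered from his hard-sphere values $D=1761.5430\,a^4$, $r_s=2a/3$ and $c_3=167.31969$. Hence $C=118.4989+23.0766$, which completes the derivation of Eq.~(\ref{main}).

To evaluate $R$, take any square-integrable trial function $\phi$ and define
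\[
 R_\phi\equiv2\langle\phi W\rangle-\langle\phi K\phi\rangle,\qquad
 Q\equiv W-K\phi .
\]
Since $R=R_\phi+\langle QK^{-1}Q\rangle$, Eq.~(\ref{gap}) implies
\begin{equation}
 R_\phi\le R\le R_\phi+27\langle Q^2\rangle .
\label{bounds}
\end{equation}
At $U=\infty$ we have $K1=3\Pi$ and $Kk^{-1}=\Pi/k+Y$. For $\phi$ spanned by $1$ and $1/k$, all the required averages therefore follow from Table~\ref{tab}.

\begin{table}[t]
 \centering
 \begin{tabular}{c|rrrr}
 \hline
 $j$ & 1 & 2 & 3 & 4\\
 \hline
 $k_j$      & 0.245108 & 1.175539 & 2.244204 & 3.034538\\
 $\omega_j$ & 0.031495 & 0.071407 & 0.115116 & 0.034713\\
 \hline
 $\Pi$ & 0.117975 & 0.088386 & 0.061888 & 0.047751\\
 $X$   & 0.350446 & 0.075442 & 0.036981 & 0.025253\\
 $Y$   & 0.179986 & 0.096214 & 0.059888 & 0.044226\\
 $kW$  & 0.051667 & 0.056377 & 0.054263 & 0.050726\\
 $10^3kQ$ & 2.27 & $-1.45$ & $-0.08$ & 1.21\\
 \hline
 $10^6\delta\Pi$ & $-1$  & $-31$  & $-34$  & $-5$\\
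 $10^6\delta X$  & $-34$ & $-127$ & $-107$ & $-16$\\
 $10^6\delta Y$  & $-7$  & $-90$  & $-95$  & $-15$\\
 \hline
 \end{tabular}
 \caption{The Gauss rule $\langle h(k)/k^2\rangle\simeq\sum_j\omega_jh(k_j)$ and the functions averaged over the surfaces $k=k_j$. The last three rows are the anisotropy corrections, already included in $\Pi$, $X$ and $Y$. The last digits are guard digits.}
 \label{tab}
\end{table}

The Appendix gives $\langle k^{-3}\rangle_{k>\lambda}\simeq\log(\ell/\lambda)/(2\pi^2)$ with $\log\ell=2.06283$, and the table gives $\langle u(W-v/k)\rangle=0.001112$. Thus
\[
 (8\pi)^3S=16w\log\ell+17.65=98.74 .
\]
The table also yields
\begin{eqnarray*}
 &&\langle W/k\rangle=0.0136604,\quad \langle W\rangle=0.024493,\\
 &&\langle k^{-1}Kk^{-1}\rangle=0.048405,\\
 &&\langle k^{-1}K1\rangle=0.088045,\quad\langle K1\rangle=0.180269 .
\end{eqnarray*}
The optimal trial function is $\phi=0.3142/k-0.0176$, for which $(8\pi)^3R_\phi=61.30$.

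The Gauss sum for $\langle Q^2\rangle$ is $3.6\times10^{-7}$. It undersamples a convex $k\log k$ cusp, along which $kQ$ rises to $0.0092$ at $k=0$. To be conservative, we count the interval $0<k<k_1$ a second time, with $kQ$ replaced by its chord, which adds $4.6\times10^{-7}$. The two sides of Eq.~(\ref{bounds}) then give $161.76$ and $162.11$ for $c_3$. Allowing $0.1$ for the quadrature error, which we estimate in the Appendix but do not bound rigorously, we obtain for hard-core bosons
\begin{equation}
 c_3=161.9\,(3).
\label{result}
\end{equation}

For finite $U$ we take $\phi\propto1/k$ and add $\langle u\rangle/U$ to $\langle k^{-1}Kk^{-1}\rangle$. The lower bound becomes
\begin{equation}
 c_3\simeq42.84-39.308\log a+\frac{3.84177}{a}+\frac{294.6\,a}{1+1.638\,a}.
\label{allU}
\end{equation}
Its residual $Q$ is a convex combination of those at $U\to0$ and $U=\infty$. For both, the same estimate gives $\langle Q^2\rangle\le2.5\times10^{-6}$, so Eq.~(\ref{allU}) is accurate to about $1$ for every $U>0$.

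The difference between Eq.~(\ref{result}) and $119.3\,(7)$ can be understood from the next term in the bracket of Eq.~(\ref{LHY}). Braaten, Hammer and Hermans\cite{BHH} found it in continuous space to be
\begin{equation}
 \Big[\frac{64}{\sqrt\pi}(8w\log\tilde n+c_3)
 +\frac{1024\sqrt\pi}{15}B+\kappa\Big]\tilde n^{3/2},
\label{next}
\end{equation}
with $B=-r_s/a$. The Monte Carlo fit describes data up to $\tilde n\sim10^{-3}$\cite{MasakiKato}, where $64\sqrt{\tilde n/\pi}\simeq1.1$. The omitted term is therefore comparable to the fitted one. What the fit measures is $c_3^{\rm eff}(\tilde n)$, the value that makes the truncated Eq.~(\ref{LHY}) exact at a given density.

Equation (\ref{next}) extends to hard-core lattice bosons as follows. A pair with total momentum $P$ has its relative hopping multiplied by $\cos(P_i/2)$. The two-body vertex\cite{WC} between relative momenta $q$ and $q'$ is then $g[1+ar_s(q^2+q'^2)/4-P^2/24]$. Apart from the $g_3$ term, the squared Bogoliubov frequency is
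\[
 \Big(\epsilon_p-\frac{gnp^2}{12}\Big)
 \Big(\epsilon_p-\frac{gnp^2}{12}+\frac{gnar_sp^2}{2}+2gn\Big).
\]
Rescaling the zero-point integral multiplies the $\sqrt{\tilde n}$ term by $1+gn(1/8-ar_s)$. The density of states, proportional to $\sqrt\epsilon\,(1+\epsilon/8)$, supplies another factor $1-gn/7$. Hence $B=-r_s/a-1/(56a^2)=0.791$. The unknown universal $\kappa$ cancels in the difference from hard spheres (HS), for which $B=-2/3$:
\begin{equation}
 c_3^{\rm eff}-c_{3,{\rm HS}}^{\rm eff}\simeq-5.4-20\sqrt{\tilde n}.
\label{diff}
\end{equation}

At $\tilde n=10^{-4}$, $5\times10^{-4}$ and $10^{-3}$, the published hard-sphere energies per particle\cite{Giorgini} are $1.311$, $6.880$ and $14.24$ in units of $10^{-3}\hbar^2/(2ma^2)$. They correspond to $c_{3,{\rm HS}}^{\rm eff}\simeq132$, $124$ and $117$, far below the known limit $167.3$. Equation (\ref{diff}) then predicts about $127$, $118$ and $111$ on the lattice, a range that contains $119.3$. This comparison neglects still higher orders and is only a consistency check, but it indicates that the Monte Carlo energies do not conflict with Eq.~(\ref{result}).

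Our value lies about 3\% below that of hard spheres\cite{Tan}, and above ${\rm Re}\,c_3\sim141$ of the resonant Bose gas\cite{Braaten}. The closeness to hard spheres is a property of strong repulsion. By Eq.~(\ref{allU}), $c_3$ passes through the hard-sphere value near $U=18$ and grows as $1/a$ at weak coupling.

\appendix
\section{Evaluation of the integrals}

Let $b_n$ be the probability that the simple cubic random walk is at its origin after $2n$ steps, so that $36^nb_n=1,6,90,1860,44730,\ldots$\cite{Joyce}. Then
\[
 \langle\epsilon^\nu\rangle=6^\nu\sum_{n\ge0}{\nu\choose 2n}b_n .
\]
We sum the terms $n\le10$ directly and the rest with
\[
 b_n\simeq2\Big(\frac{3}{4\pi n}\Big)^{3/2}
 \Big(1-\frac3{8n}+\frac{13}{128n^2}\Big).
\]
For $l=-2,\ldots,5$, the moments $\langle k^l\rangle$ are $0.25273101$, $0.45534405$, $1$, $2.38760224$, $6$, $15.6456217$, $42$ and $115.477176$. They determine $k_j$ and $\omega_j$. Comparing the same series for $\langle(\epsilon+\lambda^2)^{-3/2}\rangle$ with its small-$\lambda$ form $[\log(2\ell/\lambda)-1]/(2\pi^2)$ gives $2\log\ell=2+\log(3/4)+J$, where
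\[
 J=\frac{4\pi^2}{6^{3/2}}+\sum_{n\ge1}
 \Big[\frac{4\pi^2}{6^{3/2}}{-3/2\choose 2n}b_n-\frac1n\Big]=2.41334 .
\]

For the $q$ integrals we introduce a Feynman parameter $x$ and put $z=12+\epsilon$, $\beta=x/z$, $\alpha=(1-x)/6+\beta$ and $e_i=2(1-\cos p_i)$. After a shift of $q$,
\[
 (1-x)\frac{\epsilon_q}6+x\frac{\Sigma}{z}=1-2\sum_i\tau_i\cos q_i ,
\]
with $\tau_i^2=(\alpha+\beta)^2-\alpha\beta e_i$. Let $M_\mu(x)$ be the $q$ average of this expression raised to the power $-\mu$. Then $\Pi=M_1(1)/z$, and
\[
 X=\int_0^1\frac{M_2\,dx}{3z},\qquad
 Y=\int_0^1\frac{M_{3/2}\,dx}{z\sqrt{6(1-x)}} .
\]
The moments of $2\sum_i\tau_i\cos q_i$ are generated by $\prod_iI_0(2t\tau_i)$. Expanding to second order in the deviations of $\tau_i^2$ from their mean, and using Bessel's equation, we find
\begin{equation}
 M_\mu\simeq\sum_{n\ge0}{-\mu\choose 2n}
 \big[b_ns^n-6\alpha^2\beta^2\Delta\,h_ns^{n-2}\big].
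\label{series}
\end{equation}
Here $\Delta=\sum_ie_i^2-\epsilon^2/3$, $h_0=0$, and
\begin{eqnarray*}
 h_n&=&9n\,[2(n+2)b_n-(2n-1)b_{n-1}],\\
 s&=&1-4\epsilon x/z+3\epsilon(4+\epsilon)x^2/z^2 .
\end{eqnarray*}

At $\Delta=0$ the series is summed most easily in terms of $y=\sqrt{1-s}$ or $\eta=1-y$:
\begin{eqnarray*}
 1/M_1&=&1-\frac\eta3-\frac{\eta^3}{243}-\frac{\eta^4}{486}
 -\frac{\eta^5}{1458}\\
 &&-\,0.000210\eta^6-0.000076\eta^7-\cdots,\\
 M_1&=&1.516386-0.826993y+0.539238y^2\\
 &&-\,0.413497y^3+0.340190y^4\\
 &&-\,0.289448y^5+0.252474y^6-\cdots .
\end{eqnarray*}
The second expansion is due to Joyce\cite{Joyce}. Further, $M_2=M_1+2s\,dM_1/ds$, and $M_{3/2}$ is summed after separating its singular part $-6^{3/2}\log(1-s)/(4\pi^2)$. The $x$ integrals are done by Gauss--Legendre rules, after the divergent end-point behavior has been removed by substitution or integrated exactly.

The $\Delta$ term in Eq.~(\ref{series}) gives the corrections in Table~\ref{tab}. For the surface average of $\Delta$ we use the small-$k$ form $4\epsilon^2/15$ at the first two nodes. The values at the other two, $5.14$ and $3.03$, are fixed by $\langle\Delta\rangle=4$ and $\langle\epsilon\Delta\rangle=24$. This approximate treatment suffices: the whole correction lowers $(8\pi)^3S$ by $0.41$ and $(8\pi)^3R_\phi$ by $0.34$, and so changes $c_3$ by only $0.07$.

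The permutation symmetry of $\Sigma$ provides five exact identities, none of which was used to construct the table:
\begin{eqnarray*}
 &&3\langle\epsilon\Pi\rangle=1,\\
 &&\langle X\rangle=2\langle u\Pi\rangle,\qquad
 \langle\epsilon X+\Pi\rangle=\langle u\rangle,\\
 &&\langle Y\rangle=2\langle\Pi/k\rangle,\qquad
 \langle\epsilon Y+k\Pi\rangle=\langle1/k\rangle .
\end{eqnarray*}
The table satisfies each to a relative accuracy of $10^{-4}$.

The same symmetry relates $\langle uX\rangle$ to the lattice sunset integral $\int_p\int_q(\epsilon_p\epsilon_q\epsilon_{p+q})^{-1}$. With a cutoff $|p|>\lambda$, the latter equals $[\log(6/\lambda)+1/2+\zeta]/(16\pi^2)$, where $\zeta=0.0885$\cite{Laine}. Accounting for which momentum is cut off, we get
\begin{eqnarray*}
 &&24\pi^2\langle uX\rangle_{k>\lambda}+\log\lambda\to\log6+\frac12+\zeta\\
 &&\quad-\int_{-\infty}^\infty\frac{d\theta}{2\pi^2}\int_{-1}^1dc\,
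 \frac{\log[2(\cosh\theta+c)]}{2\cosh\theta+c}=2.1952 .
\end{eqnarray*}
The table and $\log\ell$ give $2.1956$, and the difference amounts to $0.03$ in $c_3$. Finally, the logarithm in $Y\simeq-(\log k)/(2\pi^2)$ causes a Gauss error of about $2\times10^{-5}$ in $\langle k^{-1}Kk^{-1}\rangle$, which also amounts to $0.03$ in $c_3$. The allowance of $0.1$ covers these effects.

\end{document}
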